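\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Sy}{\mathbb S}
\newcommand{\A}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\T}{\mathcal T}\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}\newcommand{\DT}{\mathcal{DT}}
\newcommand{\B}{B^{(0)}}\newcommand{\AK}{A^{((\hbar))}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\tr}{tr}
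\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Formal deformations of \'etale groupoids and vanishing cycles]{Homology of formal deformations of \'etale Lie groupoids and vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Hochschild and cyclic homology of the deformation quantizations of the convolution algebra of a symplectic \'etale Lie groupoid. We assume neither properness, nor an invariant metric, nor any regularity of the fixed point sets. The Hochschild homology is the homology of the inertia groupoid with coefficients in a complex which is locally the twisted de Rham complex of a generating function. For real analytic groupoids we identify this complex, up to a local system of rank one, with the sheaf of vanishing cycles of the complexified inertia groupoid, restricted to the real points. We also classify the continuous traces. A smooth map of the torus shows that no formula with constructible coefficients holds for all smooth groupoids.
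\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The orbit space of a symplectomorphism and the leaf space of a transversally symplectic foliation are symplectic spaces which are usually far from being orbifolds. Such a space is modeled by an \'etale Lie groupoid $G$ with an invariant symplectic form, and it is quantized by deforming the convolution algebra of $G$. The traces and cyclic cocycles of the deformed algebra $\AK$ are the input for index theory, so one wants to know its homology.

Suppose that $G$ is proper of dimension $2n$, with orbifold $X$, and that $\AK$ is the crossed product by an invariant star product. Neumaier, Pflaum, Posthuma and Tang proved in \cite{NPPT} that
\begin{equation}\label{eq:old}
HH_\bullet(\AK)\cong H^{2n-\bullet}_{\rm orb,c}\big(X,\C((\hbar))\big),
\end{equation}
and they derived the cyclic homology and the traces. The right hand side is the homology of the inertia groupoid $\Lambda G$ with constant coefficients, shifted on each component by its dimension. This extends the computation of Nest and Tsygan for manifolds \cite{NT}; an algebraic version is due to Dolgushev and Etingof \cite{DE}. Pflaum, Posthuma and Tang \cite{PPT} later replaced properness by the existence of an invariant Riemannian metric. With such a metric every arrow is linear in normal coordinates at a fixed point, and one can use Fedosov's twisted trace \cite{Fe}. For general actions of discrete groups, the index theorem of \cite{GKN} concerns the sector of the identity. In this paper we treat all sectors of all Hausdorff symplectic \'etale groupoids, where the fixed points may be arbitrarily degenerate.

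Our first step needs no further hypothesis. For every quantization we show that $HH_\bullet(\AK)$ is the homology of $\Lambda G$ with coefficients in a complex of sheaves $\cP$. Near a loop $g$ with generating function $S$, the complex $\cP$ is the smooth twisted de Rham complex with differential $\hbar d+dS\wedge$.

The second step is to compute this complex. If $S$ is real analytic in some smooth coordinates, we find
\[
\cH_k(\cP)_g\cong\widetilde H^{2n-k-1}\big(F_g;\C((\hbar))\big),
\]
where $F_g$ is the \emph{complex} Milnor fibre of $S$. For instance, an isolated fixed point of finite multiplicity $\mu$ contributes a space of dimension $\mu$. For a real analytic groupoid, with any smooth quantization, we also determine the gluing and obtain
\begin{equation}\label{eq:new}
HH_\bullet(\AK)\cong H_\bullet\big(\Lambda G;\DT_G\otimes\cL\big).
\end{equation}
Here $\DT_G$ is the restriction to the real points of the perverse sheaf of vanishing cycles which \cite{BBDJS,Bu} attach to the complexified fixed point sets, and $\cL$ is a local system of rank one. These statements form our main result, Theorem \ref{thm:main}.

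We then compute the cyclic homology (Theorem \ref{thm:cyclic}) and the traces (Theorem \ref{thm:traces}). One might hope that \eqref{eq:new} extends to all smooth groupoids with some constructible sheaf in place of $\DT_G$. This is false: a single isolated fixed point can contribute a space of uncountable dimension (Proposition \ref{prop:flat}). We do not have a necessary and sufficient condition for $\cP$ to be constructible, and we do not compute $\cL$ in general.

The link between quantization and vanishing cycles is known in the holomorphic category. Kashiwara and Schapira \cite{KS12} showed that Ext complexes of holonomic deformation quantization modules are perverse. Sabbah \cite{Sab} and Sabbah--Saito \cite{SS} computed the formal holomorphic twisted de Rham complex, proving a conjecture of Kontsevich; see also \cite{Sch}. Gunningham and Safronov \cite{GS} identified the derived tensor product of the canonical modules on two holomorphic Lagrangians with the sheaf of \cite{BBDJS}. Theorem \ref{thm:dR}(1) belongs to these authors, and Proposition \ref{prop:gluing} gives a direct proof of the equivariant variant of \cite{GS} that we need. These results do not apply to the algebras of \cite{NPPT}, which consist of smooth functions on a real manifold. The new analytic ingredient is Theorem \ref{thm:dR}(2), which says that smooth coefficients along the real points still see the complex vanishing cycles.

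Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:dR} treats the twisted de Rham complex and does not involve groupoids. Section \ref{sec:HH} contains the computation of the homology, and Section \ref{sec:traces} deals with traces.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
\begin{itemize}
\item $R=\C[[\hbar]]$ and $K=\C((\hbar))$. A \emph{formal differential operator} is a power series in $\hbar$ whose coefficients are differential operators.
\item $G\rightrightarrows G_0$ is a Hausdorff, second countable \'etale Lie groupoid of dimension $2n$ with an invariant symplectic form. The product $gh$ is defined if $s(g)=t(h)$.
\item A \emph{bisection} is an open set $V\subset G$ on which $s$ and $t$ are injective. It defines the symplectomorphism $\gamma=t\circ s^{-1}$.
\item $\B=\{g: s(g)=t(g)\}$ is the space of loops and $\Lambda G=G\ltimes\B$ the inertia groupoid. The automorphism of $g\in\B$ given by $g$ itself is denoted by $\theta$.
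\item $\Sy$ is the groupoid of germs of holomorphic symplectomorphisms of $\C^{2n}$.
\item Complexes are graded homologically, so $\cH_k=\cH^{-k}$.
\end{itemize}

\subsection{Homology of \'etale groupoids}\label{sub:hom}
We use the homology theory of Crainic and Moerdijk \cite{CM}. For a bounded below complex $\F$ of c-soft sheaves on an \'etale groupoid $H$, the groups $H_\bullet(H;\F)$ are computed by the bar complex $\Gamma_c(H^{(p)},\F_q)$. Other complexes are first resolved. The result is invariant under quasi-isomorphisms and Morita equivalences, and for a space it equals $H_c^{-\bullet}$. If $\F$ is a c-soft sheaf on the space of objects, the \emph{induced} sheaf $t_!s^{-1}\F$ has homology $\Gamma_c(\F)$, concentrated in degree zero, because its bar complex has an extra degeneracy.

\subsection{Quantization of \'etale groupoids}
Star products are bidifferential, have unit $1$, and are normalized by $[a,b]=\hbar\{a,b\}+O(\hbar^2)$. Let $\W$ be the sheaf of Moyal algebras, either smooth on $\R^{2n}$ or holomorphic on $\C^{2n}$. The following standard facts hold on small balls in both settings, with smooth dependence on parameters \cite{De,GR,KS12}.
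\begin{enumerate}
\item[(W1)] In Darboux coordinates, every star product is isomorphic to $\W$ by a formal differential operator $1+O(\hbar)$.
\item[(W2)] The centre of $\W$ is $R$. Among formal differential operators, the derivations are the maps $\hbar^{-1}\ad b$, and the automorphisms $1+O(\hbar)$ are the maps $\Ad_w$, with $b\in\W$ and $w\in\W^\times$.
\end{enumerate}

\begin{definition}
A \emph{quantization} of $G$ is a sheaf $\E$ of $R$-modules on $G$ with an associative, $R$-bilinear, continuous product $\E_g\times\E_h\to\E_{gh}$ which has the following properties.
\begin{enumerate}
\item $\A=\E|_{G_0}$ is $C^\infty[[\hbar]]$ with a star product, whose unit acts as the identity on $\E$.
\item Every arrow lies in a bisection carrying an invertible section $u$ of $\E$ such that $\Ad_u$ is the composite of $\gamma_*$ and a formal differential operator $1+O(\hbar)$.
\end{enumerate}
We put $A^\hbar=\Gamma_c(G,\E)$, with the convolution product, and $\AK=A^\hbar[\hbar^{-1}]$.
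\end{definition}
The crossed products of \cite{NPPT,PPT} are the case $\E=s^{-1}\A$ with an invariant star product. The definition also allows quantum corrections to the action of the arrows, and twists by 2-cocycles. This is the natural generality in the absence of an invariant connection; compare \cite{BGNT}.

The maps $a\mapsto a\star u$ identify $\E$ locally with $C^\infty[[\hbar]]$, and the transition maps are formal differential operators. Hence there are completed external products $\E^{\boxtimes(k+1)}$ on $G^{k+1}$, locally isomorphic to $C^\infty[[\hbar]]$. As in \cite{NPPT}, the Hochschild chains are the completed ones,
\[
C_k=\Gamma_c\big(G^{k+1},\E^{\boxtimes(k+1)}\big),
\]
with the usual operators $d_i$, $b$, $b'$ and the signed cyclic permutation $\lambda$. The algebra has local units, so we may define $HH_\bullet(\AK)$ and $HC_\bullet(\AK)$ by the complexes $C_\bullet[\hbar^{-1}]$ and $C_\bullet[\hbar^{-1}]/(1-\lambda)$.

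We call $G$ \emph{charted} if $G_0$ is a disjoint union of open subsets of $\R^{2n}$. By (W1), after a Morita equivalence we can arrange that $G$ is charted and $\A=\W$. If $G$ and its symplectic form are real analytic, we use analytic charts. Holomorphic extension then defines a morphism $\kappa\colon G\to\Sy$.

The following construction adapts the rigidification by an Euler derivation from \cite{De}; see also \cite{PS}.

\begin{proposition}\label{prop:can}
\begin{enumerate}
\item Every charted $G$ has a canonical quantization $\E^{\rm can}$, and $\Sy$ has a canonical holomorphic quantization $\E^{\rm hol}$. For analytic $G$, restriction to real points gives a multiplicative map $\kappa^{-1}\E^{\rm hol}\to\E^{\rm can}$.
\item Every quantization with $\A=\W$ is isomorphic to $\T\otimes_R\E^{\rm can}$, where $\T$ is a local system of free $R$-modules of rank one on $G$ with associative isomorphisms $\T_g\otimes\T_h\to\T_{gh}$.
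\end{enumerate}
\end{proposition}
\begin{proof}
(1) By (W1), a germ $\gamma$ lifts to an isomorphism $\alpha=\gamma_*(1+\hbar\xi+\cdots)$ of Moyal algebras. The Moyal product modulo $\hbar^2$ and its commutator modulo $\hbar^3$ are invariant under $\gamma$, so $\xi$ is a symplectic vector field. After composing with an inner automorphism we may assume $\xi=0$.

The operator $E=\hbar\partial_\hbar+\frac12\sum z_i\partial_{z_i}$ is a $\C$-linear derivation of $\W$. By (W2), $\alpha E\alpha^{-1}-E=\hbar^{-1}\ad b$ for some $b$, unique modulo $R$. Let $\widehat G$ consist of the germs of such triples $(g,\alpha,b)$ with $\xi=0$, where $b$ is taken modulo $\C+\hbar\C$. It is a groupoid under
\[
(g,\alpha,b)(g',\alpha',b')=(gg',\alpha\alpha',b+\alpha(b')).
\]
For $w\in1+\hbar\W$ put $j(w)=(1,\Ad_w,-\hbar E(w)\star w^{-1})$. Then $j$ is a homomorphism. It is a bijection onto the kernel of $\widehat G\to G$, by (W2) and because $c\mapsto\hbar^2c'/c$ maps $1+\hbar R$ bijectively onto $\hbar^2R$. For $\hat g=(g,\alpha,b)$, the identity $\alpha(Ew)=E\alpha(w)+\hbar^{-1}[b,\alpha(w)]$ gives $\hat g\,j(w)=j(\alpha(w))\,\hat g$. Therefore the symbols $a\hat g$ with $a\in\W$, subject to $(a\star w)\hat g=a(j(w)\hat g)$, form a quantization under
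\[
(a\hat g)(a'\hat g')=(a\star\alpha(a'))\,\hat g\hat g'.
\]
The same construction works holomorphically and commutes with restriction.

(2) Let $\T$ be the sheaf of $\W$-bimodule maps $\E^{\rm can}\to\E$. By (W2), the two bimodules are locally isomorphic and have only scalar endomorphisms. The product on $\T$ comes from $\E_g\otimes_\W\E_h=\E_{gh}$.
\end{proof}

\subsection{Generating functions and vanishing cycles}\label{sub:gen}
Let $g$ be a loop, $z$ Darboux coordinates near $s(g)$, and $V$ a small bisection through $g$. The map $(t,s)$ embeds $V$ as a Lagrangian in $\R^{2n}\times\overline{\R^{2n}}$, on which we use coordinates $(z',z'')$. Put $\eta_i=z_i'-z_i''$. Let $y_0^j$ be the linear combinations of the $z_k'+z_k''$ with $\{\eta_i,y_0^j\}=\delta_i^j$. For a symmetric matrix $\sigma$, put
\begin{equation}\label{eq:y}
y^i=y^i_0+\textstyle\sum_j\sigma^{ij}\eta_j .
\end{equation}
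Then $(y,\eta)$ are Darboux coordinates. We call $\sigma$ \emph{admissible} if $y$ restricts to coordinates on $V$ near $g$. Two Lagrangian subspaces have a common Lagrangian complement, so the admissible $\sigma$ form the complement of the zero set of a nonzero polynomial. For such $\sigma$, the \emph{generating function} $S$ on $V$ is defined by
\[
dS=\textstyle\sum\eta_i\,dy^i,\qquad S(g)=0 .
\]
Its Jacobian ideal $J=(\eta_1,\dots,\eta_{2n})$ is the ideal of the fixed point equation, and its critical set is $\B\cap V$. The \emph{multiplicity} of $g$ is $\mu=\dim C^\infty_g/J$.

\begin{definition}
A loop is \emph{tame} if some generating function is real analytic in suitable smooth coordinates near it.
\end{definition}
Every loop of an analytic groupoid is tame. Loops of finite multiplicity are tame by finite determinacy \cite{To}. By the Morse--Bott lemma, so are \emph{clean} loops, near which $\B$ is a submanifold with tangent space $\ker(1-d\gamma)$.

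Let $S$ be holomorphic on an open subset of $\C^N$ and zero on its critical set. We write $\Phi_S=\phi_S\C[N-1]$ for its perverse sheaf of vanishing cycles. If $F_x$ is the Milnor fibre at a critical point $x$, then
\begin{equation}\label{eq:stalk}
\cH_k(\Phi_S)_x=\widetilde H^{N-k-1}(F_x;\C),
\end{equation}
with the convention $\widetilde H^{-1}(\emptyset)=\C$. By A'Campo's theorem \cite{AC}, the stalk of $\Phi_S$ is nonzero at every critical point.

The loop space of $\Sy$ is locally the intersection of a holomorphic Lagrangian graph with the diagonal. By \cite{Bu} it is a d-critical locus, with the generating functions among its critical charts, and the symplectic volume form orients it. Hence \cite[Thm.~6.9]{BBDJS} provides a perverse sheaf $\DT$ on it. We use the following properties.
\begin{enumerate}
\item[(P1)] For each generating function $S$ there is an isomorphism $\DT\cong\Phi_S$ near $g$, canonical up to sign.
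\item[(P2)] Suppose $S_1\circ\Psi=S_0$ for a biholomorphism $\Psi$ which is the identity on the analytic subspace defined by $J$. Then the isomorphisms for $S_0$ and $S_1$ differ by $\pm\Psi^*$.
\item[(P3)] The construction is natural for symplectomorphisms, so that $\DT$ is $\Lambda\Sy$-equivariant.
\end{enumerate}
Perverse sheaves have no negative local Ext groups. Therefore equivariant perverse sheaves and their morphisms define objects and morphisms in the derived category of $\Lambda\Sy$-sheaves \cite[3.2]{BBD}. For an analytic groupoid we put $\DT_G=\kappa^{-1}\DT$.

\section{The twisted de Rham complex with smooth coefficients}\label{sec:dR}
For a smooth or holomorphic function $S$ on a manifold of dimension $N$, let $\cK(S)$ be the complex of sheaves
\[
\cK_k(S)=\Omega^{N-k}[[\hbar]],\qquad\text{with differential }\hbar d+dS\wedge .
\]
In this section $S$ is holomorphic on a neighborhood $X$ of $0\in\C^N$, with $S(0)=0$, and $M=X\cap\R^N$. We shrink $X$ whenever necessary, and in particular we assume that $S$ vanishes on its critical set. A subscript $\F\in\{\cO_X,C^\infty_M\}$ indicates the coefficients.

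\begin{theorem}\label{thm:dR}
\begin{enumerate}
\item There is an isomorphism $\cK_\cO(S)[\hbar^{-1}]\cong\Phi_S\otimes K$ in the derived category, natural for biholomorphisms preserving $S$.
\item The restriction map $\cK_\cO(S)[\hbar^{-1}]|_M\to\cK_{C^\infty}(S)[\hbar^{-1}]$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}
Part (1) is known \cite{Sab,SS,GS}. We prove it again because (2) needs a proof which survives the change of coefficients. For $S=0$ both parts follow from the Poincar\'e lemma, so we assume $S\ne0$.

Let $\cB=\cO[\partial_t,\partial_t^{-1}]\delta$ be the module on which
\[
\partial_i(f\partial_t^j\delta)=(\partial_if)\partial_t^j\delta-f(\partial_iS)\partial_t^{j+1}\delta,\qquad
t(f\partial_t^j\delta)=Sf\partial_t^j\delta-jf\partial_t^{j-1}\delta .
\]
Put $\hbar=-\partial_t^{-1}$ and $\vartheta=\partial_tt$. Then $\partial_i$ acts as $\partial_i+\hbar^{-1}\partial_iS$, and $\vartheta\hbar=\hbar(\vartheta+1)$. As an $\cO$-module, $\cB=\cB_+\oplus\cB_-$ with $\cB_+=\cO[\partial_t]\delta$ and $\cB_-=\hbar\cO[\hbar]\delta$. For a $\cD_X$-module $\cN$ we write $\DR_\F(\cN)=\Omega^\bullet_\F\otimes_\cO\cN$, graded like $\cK(S)$. We use three classical results.
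\begin{enumerate}
\item[(D1)] (Kashiwara \cite{K76,K83}, Malgrange \cite{M83}.) The module $\cB_+$ has a canonical exhaustive decreasing filtration $V^\alpha$, indexed discretely by $\mathbb Q$, such that $tV^\alpha\subset V^{\alpha+1}$, $\partial_tV^\alpha\subset V^{\alpha-1}$, $\delta\in V^0$, and $\vartheta-\alpha$ is nilpotent on $\gr_V^\alpha$. Near $0$ each $V^\alpha$ is a coherent $\cD_X$-module. The module $\cN=V^0/V^1$ is regular holonomic, and $\DR_\cO(\cN)\cong\Phi_S$.
\item[(D2)] (Malgrange \cite[Ch.~VI]{M66}.) $C^\infty_M$ is flat over $\cO_X|_M$.
\item[(D3)] (Kashiwara \cite{K84}; see also \cite[Sec.~10]{KS96}.) A regular holonomic module has the same complex of solutions in $\cO_X|_M$ as in $C^\infty_M$. Applied to the dual of $\cN$, and combined with (D2), this says that $\DR_\cO(\cN)|_M\to\DR_{C^\infty}(\cN)$ is a quasi-isomorphism.
\end{enumerate}
The coherence over $\cD_X$ in (D1) follows from the coherence of $\cD_X[\vartheta]\delta$, proved in \cite{K76}, since $V^\alpha$ lies in a finite sum of modules $\partial_t^j\cD_X[\vartheta]\delta$.

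\begin{proof}[Proof of Theorem \ref{thm:dR}]
{\bf Step 1.} \emph{A lattice.} Put $\V=V^0\oplus\cB_-$; this is a step of Saito's microlocal $V$-filtration \cite{Sai}. It is a $\cD_X$-submodule of $\cB$, since $\partial_i\cB_-\subset\cB_-+\cO\delta$. We claim that
\begin{equation}\label{eq:hV}
\hbar\V=V^1\oplus\cB_- .
\end{equation}
The inclusion $\supset$ follows from $\partial_tV^1\subset V^0$ and $\delta\in V^0$. Conversely, write $v\in V^0$ as $f\delta+\partial_tw$ with $w\in\cB_+$. Then $t\partial_tw\in V^1$. Since $t\partial_t=\vartheta-1$ is invertible on $\gr_V^\alpha$ for $\alpha<1$, we get $w\in V^1$. Thus $\hbar v=\hbar f\delta-w$ lies in the right hand side.

It follows that $\V/\hbar\V=\cN$. The operator $\vartheta$ is $\cD_X$-linear and preserves $\V$, and its eigenvalues on $\hbar^j\V/\hbar^{j+1}\V$ lie in $[j,j+1)$. So the sum of its generalized eigenspaces in $\V/\hbar^k\V$ with eigenvalues in $[0,1)$ maps isomorphically onto $\cN$. This gives isomorphisms of $\cD_X[\hbar]$-modules, compatible as $k$ varies,
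\begin{equation}\label{eq:split}
\V/\hbar^k\V\cong\cN\otimes R/\hbar^k .
\end{equation}

{\bf Step 2.} \emph{A subcomplex with bounded poles.} Choose a coherent $\cO$-submodule $\cG\subset V^0$ which contains $\delta$ and generates $V^0$ over $\cD_X$. Add to it the $\cB_+$-components of the modules $\hbar^j\cG$, $j>0$. Only finitely many are nonzero, and they lie in $V^0$ by \eqref{eq:hV}. Now $\V_0=\cG\oplus\cB_-$ is stable under $\hbar$. Define
\[
\V_{p+1}=\V_p+\textstyle\sum_i\partial_i\V_p .
\]
Then $\V_p=\cG_p\oplus\cB_-$, where $\cG_p$ is the good filtration of $V^0$ generated by $\cG$. Each $\V_p$ is stable under $\hbar$, and for some $c=c(p)$ we have
\begin{equation}\label{eq:sandwich}
\cO[\hbar]\delta\subset\V_p\subset\hbar^{-c}\cO[\hbar]\delta .
\end{equation}
The subcomplexes $P_p=(\V_p\to\Omega^1\otimes\V_{p+1}\to\cdots)$ exhaust $\DR_\cO(\V)$. For $p\geq1$ the quotient $P_p/P_{p-1}$ is an $\cO$-linear complex. It is a graded piece of the Koszul complex of the coherent $\cO[\xi_1,\dots,\xi_N]$-module $\gr V^0$. The Koszul cohomology is coherent and killed by the $\xi_i$, so near $0$ it vanishes in all large degrees.

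Fix such a large $p$. Let $P_\F\subset\DR_\F(\V)$ be the subcomplex with terms $\Omega_\F^i\otimes_\cO\V_{p+i}$. By (D2), the quotients above remain acyclic after tensoring with $\F$. So $P_\F\to\DR_\F(\V)$ is a quasi-isomorphism. Both complexes lie in $\DR_\F(\cB)$, again by (D2), and hence have no $\hbar$-torsion. With \eqref{eq:split} we obtain compatible quasi-isomorphisms
\begin{equation}\label{eq:tower}
P_\F/\hbar^kP_\F\longrightarrow\DR_\F(\cN)\otimes R/\hbar^k .
\end{equation}

{\bf Step 3.} \emph{Completion.} Let $\widehat P_\F=\varprojlim P_\F/\hbar^kP_\F$. By \eqref{eq:sandwich}, the complex $\widehat P_\F[\hbar^{-1}]$ is $\Omega^\bullet_\F[[\hbar]][\hbar^{-1}]$ with differential $d+\hbar^{-1}dS\wedge$. Rescaling $i$-forms by $\hbar^i$ identifies it with $\cK_\F(S)[\hbar^{-1}]$.

Let $U$ be a small ball around a point $x$, in $X$ if $\F=\cO$ and in $M$ if $\F=C^\infty$. The terms of $P_\F/\hbar^kP_\F$ and the kernels of the transition maps are coherent in the first case and fine in the second. Thus the complexes $\Gamma(U,P_\F/\hbar^kP_\F)$ compute hypercohomology, and they form a tower with surjective maps. By \eqref{eq:tower}, (D1), (D3) and the constructibility of $\Phi_S$, their homology is $\cH_\bullet(\Phi_S)_x\otimes R/\hbar^k$ as soon as $U$ is small, independently of $k$. The Mittag-Leffler condition holds, so
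\[
H_\bullet\big(\Gamma(U,\widehat P_\F)\big)\cong\cH_\bullet(\Phi_S)_x\otimes R .
\]
These identifications are compatible with restriction from $X$ to $M$, which proves (2). The same computation shows that
\[
\Phi_S\otimes R\longrightarrow R\varprojlim\,(\Phi_S\otimes R/\hbar^k)\cong\widehat P_\cO
\]
is an isomorphism on stalks, which gives (1). Any two choices of $P_\cO$ lie in a third one. So after inverting $\hbar$ the isomorphism depends on no choices, and it is natural.
\end{proof}

\section{Hochschild and cyclic homology of the quantized algebra}\label{sec:HH}
\subsection{Reduction to loops}
We follow the scheme of Brylinski--Nistor \cite{BN} and Crainic \cite{Cr}. Let $B^{(k)}\subset G^{k+1}$ be the set of tuples with $s(g_i)=t(g_{i+1})$ for all $i$, where $g_{k+1}=g_0$. Let $\F_k$ be the sheaf-theoretic restriction of $\E^{\boxtimes(k+1)}$ to $B^{(k)}$. It is c-soft. Germs of power series are not $\hbar$-adically complete, so we prove the reduction directly.

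\begin{lemma}\label{lem:loops}
The surjection $C_\bullet\to\Gamma_c(B^{(\bullet)},\F_\bullet)$ induces isomorphisms in Hochschild and cyclic homology.
\end{lemma}
\begin{proof}
Let $Z^j_k\subset G^{k+1}$ be defined by $s(g_i)=t(g_{i+1})$ for $0\le i<\min(j,k+1)$. Let $I^j_k$ consist of the chains whose support misses $Z^j_k$. Then $0=I^0\subset I^1\subset\cdots$ exhausts the kernel. Since $d_i$ only involves tuples with $s(g_i)=t(g_{i+1})$, we have $d_iI^j\subset I^j$ for all $i$, and $d_iI^{j+1}\subset I^j$ for $i\le j$. So $I^{j+1}/I^j$ is a complex with differential $\sum_{i>j}(-1)^id_i$, and it vanishes in degrees below $j$. We show that it is acyclic.

Let $c\in I^{j+1}_k$ with $k\ge j$ and $bc\in I^j$. On the compact set $\supp c\cap Z^j_k$ we have $s(g_j)\ne t(g_{j+1})$. Choose finitely many $\psi_\nu\in C_c^\infty(G_0)$ with sum $1$ near $\{t(g_{j+1}):(g_0,\dots,g_k)\in\supp c\}$, and $\phi_\nu\in C_c^\infty(G_0)$ equal to $1$ near $\supp\psi_\nu$. Take the supports so small that no $\supp\phi_\nu$ contains both $s(g_j)$ and $t(g_{j+1})$ for a point of $\supp c\cap Z^j_k$. Define
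\[
h(a_0\otimes\cdots\otimes a_k)=\sum_\nu a_0\otimes\cdots\otimes a_j\otimes\phi_\nu\otimes(\psi_\nu\star a_{j+1})\otimes\cdots\otimes a_k .
\]
In degree $j$ this means that $\psi_\nu$ multiplies $a_0$ from the left. Then $hc\in I^{j+1}$ and $hI^j\subset I^j$. Moreover $d_{j+1}hc=c$, and $d_{i+1}h=hd_i$ for $i>j$. Hence $bhc\equiv(-1)^{j+1}c$ modulo $I^j$.

Thus the kernel is $b$-acyclic. It is also $b'$-acyclic, because the source and the target have local units. The cyclic bicomplex now gives the statement for cyclic homology.
\end{proof}

The product map $B^{(k)}\to\B$ is \'etale. Let $\cC_k$ be the $\Lambda G$-sheaf induced from the direct image with compact supports of $\F_k$. Explicitly,
\[
(\cC_k)_g=\bigoplus_{hg_0\cdots g_kh^{-1}=g}(\F_k)_{(g_0,\dots,g_k)} .
\]
We write its elements as $(h;a_0,\dots,a_k)$, and $G$ acts by left multiplication on $h$. For $i<k$ the face $d_i$ multiplies $a_i$ and $a_{i+1}$. Further,
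\begin{align*}
d_k(h;a_0,\dots,a_k)&=(hg_k^{-1};a_k\star a_0,a_1,\dots,a_{k-1}),\\
\lambda(h;a_0,\dots,a_k)&=(-1)^k(hg_k^{-1};a_k,a_0,\dots,a_{k-1}).
\end{align*}
With the degeneracies that insert $1$, this is a paracyclic sheaf, and $\lambda^{k+1}=\theta^{-1}$. We put
\[
\cP=(\cC_\bullet,b)[\hbar^{-1}].
\]
Since each $\cC_k$ is induced, Section \ref{sub:hom} and Lemma \ref{lem:loops} give
\begin{equation}\label{eq:HH}
HH_\bullet(\AK)\cong H_\bullet(\Lambda G;\cP).
\end{equation}

The summands with $h=g_1=\dots=g_k=1$ form a subcomplex $\cC^0$ of sheaves on $\B$. Its stalk at a loop $g$ at $x$ is the completed Hochschild complex of $\A_x$ with coefficients in $\E_g$.

\begin{lemma}\label{lem:morita}
The inclusion $\cC^0\to\cC$ is a quasi-isomorphism. Under it, an arrow $h$ acts by $\Ad_u$ on all tensor factors, where $u$ is any invertible section of $\E$ near $h$.
\end{lemma}
\begin{proof}
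Consider the linear category with objects $h\in t^{-1}(x)$ and morphism spaces $\E_{h^{-1}h'}$. Put $h_0=h$ and $h_i=g^{-1}hg_0\cdots g_{i-1}$. This identifies $\cC_g$ with the Hochschild complex of this category with coefficients in the bimodule $\E_{h^{-1}gh'}$. The subcomplex $\cC^0_g$ belongs to the single object $1_x$. Every object is isomorphic to $1_x$ by an invertible germ $u_h\in\E_h$. The usual retraction replaces $a_i$ by $u_{h_i}\star a_i\star u_{h_{i+1}}^{-1}$, and the usual homotopy also inserts these germs. Both are defined on completed tensor products. The second claim follows from the formula for the retraction.
\end{proof}
In particular, $\cP$ is compatible with the passage to a charted groupoid. The definition of $\cC$ and Lemma \ref{lem:morita} also apply to $(\Sy,\E^{\rm hol})$, and we denote the resulting complex by $\cC^{\rm hol}$.

\subsection{The local complex}
A \emph{chart} at a loop $g$ at $x$ is a pair $c=(Z,\sigma)$. Here $Z_1,\dots,Z_{2n}\in\A_x$ are the images of the linear coordinates under an isomorphism with the Moyal algebra, and $\sigma$ is admissible for the Darboux coordinates $z=Z\bmod\hbar$. A chart determines a generating function $S$. Let $\overline{\cC}{}^0$ be the normalized quotient of $\cC^0$, which is quasi-isomorphic to it.

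\begin{proposition}\label{prop:local}
In the smooth and in the holomorphic setting, a chart determines near $g$ a quasi-isomorphism $\epsilon_c\colon\cK(S)|_{\B}\to\overline{\cC}{}^0$, unique up to a factor in $R^\times$.
\end{proposition}
\begin{proof}
Let $D_i$ and $Y^i$ be the operators on $\E|_V$ obtained from the linear functions $\eta_i$ and $y^i$ of Section \ref{sub:gen} when $z_i'$ and $z_i''$ are replaced by left and right multiplication with $Z_i$. Thus $D_i=\ad Z_i$, and
\[
[D_i,D_j]=0,\qquad[Y^i,Y^j]=0,\qquad[D_i,Y^j]=\hbar\delta_i^j .
\]
They are formal differential operators with leading terms $\eta_i$ and $y^i$.

Suppose $Y^i=y^i+\hbar^kP^i+O(\hbar^{k+1})$ with $k\geq1$. Then $[P^i,y^j]=[P^j,y^i]$. On total symbols $p(y,\xi)$, the commutator with $y^j$ is $\partial/\partial\xi_j$. The Poincar\'e lemma in $\xi$ therefore gives a differential operator $P$ with $P^i=[P,y^i]$ for all $i$, and conjugation by $1+\hbar^kP$ removes the terms $P^i$. By induction we may assume $Y^i=y^i$.

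Now $D_i-\hbar\partial_i$ commutes with all $y^j$, so it is multiplication by a series $\alpha_i$. The form $\sum\alpha_idy^i$ is closed because the $D_i$ commute, so it equals $dS+\hbar\,d\beta$ for a series $\beta$. Conjugation by $e^\beta$ removes $\beta$. We have found an isomorphism $T$ from series of functions of $y$ to $\E|_V$ such that
\begin{equation}\label{eq:T}
Y^iT=Ty^i,\qquad D_iT=T\nabla_i,\qquad\text{where }\nabla_i=\hbar\partial_i+\partial_iS .
\end{equation}
It is unique up to $R^\times$. It identifies $\cK(S)$ with the Koszul complex $\E\otimes\Lambda^\bullet\C^{2n}$ of the operators $D_i$. We define $\epsilon_c$ on the latter by antisymmetrizing $m\otimes Z_{i_1}\otimes\cdots\otimes Z_{i_k}$. This is a chain map to the normalized complex, since the commutators $[Z_i,Z_j]$ are scalars \cite[Sec.~1.3]{Lo}.

The stalk of $\cC^0_k$ is the direct limit of the sections over the sets $V'\times U^k$, where $U$ is a convex neighborhood of $x$ and $V'$ is a bisection with $s(V'),t(V')\subset U$. For fixed $V'$ and $U$, the map $\epsilon_c$ is a map of $\hbar$-adically complete complexes without $\hbar$-torsion. Modulo $\hbar$ it is induced by the comparison between the Koszul resolution and the normalized bar resolution of the functions on $U$. Both are topologically split free resolutions \cite{Co}, so this comparison is a homotopy equivalence. Hence $\epsilon_c$ is a quasi-isomorphism for each $V'$ and $U$, and therefore on stalks.
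\end{proof}

The next result shows that a change of chart acts like a change of variables in the generating function.

\begin{proposition}\label{prop:gluing}
Let $c_0,c_1$ be holomorphic charts at a loop $g$ of $\Sy$, with generating functions $S_0,S_1$. There are $r\in R^\times$ and a germ of a biholomorphism $\Psi$ of $V$, equal to the identity on the subspace defined by $J$, such that $S_1\circ\Psi=S_0$ and such that $\epsilon_{c_1}$ is homotopic to $r\,\epsilon_{c_0}\circ\Psi^*$ after inverting $\hbar$.
\end{proposition}
\begin{proof}
Any two systems $Z$ can be joined by a path. Indeed, a germ of a symplectomorphism is joined to its linear part by rescaling, the affine symplectic group is connected, and so is the group of inner automorphisms. The admissible complex matrices $\sigma$ form a connected open set. So $c_0$ and $c_1$ are joined by a piecewise smooth path, and we may assume that it is a smooth path $c_\tau$. A dot denotes $d/d\tau$. All data below are defined on a fixed neighborhood and depend smoothly on $\tau$.

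By (W2), $\dot Z_i=\hbar^{-1}[H,Z_i]$ for some $H\in\W_x$. Put $Q=\ad H+\frac12\sum\dot\sigma^{ij}D_iD_j$. Then
\[
\dot D_i=\hbar^{-1}[Q,D_i],\qquad\dot Y^i=\hbar^{-1}[Q,Y^i].
\]
The leading term $q$ of $Q$ is a function of $(y,\eta)$ which vanishes for $\eta=0$. Write $S_\tau=\Sigma_\tau\circ y_\tau$, where $y_\tau\colon V\to\C^{2n}$ is the coordinate map. We regard $T$ and $\epsilon$ as defined on functions and forms on $\C^{2n}$.

Differentiating \eqref{eq:T} shows that $a=T^{-1}(\dot T-\hbar^{-1}QT)$ commutes with the $y^i$, and that $[\nabla_i,a]=\partial_i\dot\Sigma$. Hence $a=\hbar^{-1}\dot\Sigma+\rho$ with a scalar $\rho\in\hbar^{-1}R$. Both $q$ and $\dot\Sigma$ vanish at $g$. So the coefficient of $\hbar^{-1}$ in this identity gives $\rho\in R$ and $\dot\Sigma=-q$ on $V$. We obtain
\begin{equation}\label{eq:dot}
\dot\epsilon=\hbar^{-1}L_H\,\epsilon+\epsilon\circ\Big(\tfrac1{2\hbar}\sum\dot\sigma^{ij}\nabla_i\nabla_j+\hbar^{-1}\dot\Sigma+\rho\Big),
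\end{equation}
where $L_H$ is the action of $\ad H$ on Hochschild chains. The map $L_H$ is null-homotopic \cite[Prop.~1.3.3]{Lo}. So is $\nabla_i$, with homotopy the contraction by $\partial_i$.

Since $\dot y^i=\partial q/\partial\eta_i$, we have on $V$
\[
\dot S=\textstyle\sum_i\eta_i\,\partial q/\partial\eta_i-q\in J^2 .
\]
So there is a vector field $v_\tau$ with coefficients in $J$ and $\dot S+v(S)=0$. Its flow $\Psi_\tau$ is the identity on the subspace defined by $J$, and $S_\tau\circ\Psi_\tau=S_0$. Put $\varphi_\tau=y_\tau\circ\Psi_\tau$, and let $w$ be the vector field on $\C^{2n}$ with $\dot\varphi=w\circ\varphi$. Then $\dot\Sigma+w(\Sigma)=0$, and Cartan's formula gives
\[
\hbar L_w=[\hbar d+d\Sigma\wedge,\iota_w]+\dot\Sigma .
\]
Now consider the chain maps $f_\tau=\epsilon_\tau\circ(\varphi_\tau^{-1})^*\colon\cK(S_0)\to\overline{\cC}{}^0$. They are maps of sheaves on the loop space, because $\Psi_\tau$ fixes it pointwise. The derivative of $(\varphi_\tau^{-1})^*$ is $-L_w(\varphi_\tau^{-1})^*$, so the terms $\hbar^{-1}\dot\Sigma$ cancel in $\dot f$. By \eqref{eq:dot}, $\dot f-\rho f$ is null-homotopic after inverting $\hbar$, by a homotopy which is smooth in $\tau$ and has a simple pole in $\hbar$. Multiplying by $\exp(-\int_0^\tau\rho)$ and integrating over $\tau$ proves the claim.
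\end{proof}

\subsection{Computation of Hochschild homology}
\begin{theorem}\label{thm:main}
Let $G$ be an \'etale Lie groupoid of dimension $2n$ with an invariant symplectic form, and let $\E$ be any quantization of $G$. Then
\[
HH_\bullet(\AK)\cong H_\bullet(\Lambda G;\cP),
\]
and the complex $\cP$ is described as follows.
\begin{enumerate}
\item Near any loop, $\cP\cong\cK_{C^\infty}(S)[\hbar^{-1}]|_{\B}$ for every generating function $S$. A change of the quantization tensors $\cP$ with a local system of rank one on $\Lambda G$.
\item Near a tame loop $g$ we have $\cP\cong\Phi_S|_{\B}\otimes K$, where $S$ is complexified in coordinates in which it is analytic. In particular $\cP$ is constructible near $g$, and
\[
\cH_k(\cP)_g\cong\widetilde H^{2n-k-1}(F_g;K).
\]
\item If $G$ and its symplectic form are real analytic, there is a local system $\cL$ of one-dimensional $K$-vector spaces on $\Lambda G$ such that $\cP\cong\DT_G\otimes\cL$ in the derived category of $\Lambda G$-sheaves.
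\end{enumerate}
\end{theorem}
\begin{proof}
The first formula is \eqref{eq:HH}. The local statement in (1) follows from Lemma \ref{lem:morita} and Proposition \ref{prop:local}. The complex $\cK(S)$ does not depend on coordinates, so (2) follows from Theorem \ref{thm:dR} and \eqref{eq:stalk}.

For the rest we assume that $G$ is charted, and we write $\E=\T\otimes\E^{\rm can}$ as in Proposition \ref{prop:can}. Conjugation by local generators $\ell_h\in\T_h$ does not depend on their choice, and it makes $\T|_{\B}$ a $\Lambda G$-sheaf. The map
\[
(h;\ell_0a_0,\dots,\ell_ka_k)\longmapsto(h;a_0,\dots,a_k)\otimes\ell_h\ell_0\cdots\ell_k\ell_h^{-1}
\]
is an equivariant isomorphism $\cC\cong\cC^{\rm can}\otimes\T|_{\B}$. This completes (1), and it reduces (3) to the case $\E=\E^{\rm can}$.

Define $\cC^{\rm an}$ in the same way as $\cC^{\rm can}$, but with $\F_k$ replaced by the pull-back of $(\E^{\rm hol})^{\boxtimes(k+1)}$ along $\kappa$. There are equivariant chain maps
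\[
\kappa^{-1}\cC^{\rm hol}\longleftarrow\cC^{\rm an}\longrightarrow\cC^{\rm can}.
\]
The left one is the identity on the subcomplexes $\cC^0$, so it is a quasi-isomorphism by the proof of Lemma \ref{lem:morita}. For the right one, use the linear coordinates and a real $\sigma$ as a chart. A holomorphic solution $T$ of \eqref{eq:T} restricts to a smooth solution. So Proposition \ref{prop:local} identifies the right map locally with the restriction $\cK_\cO(S)\to\cK_{C^\infty}(S)$. By Theorem \ref{thm:dR}(2) it is a quasi-isomorphism after inverting $\hbar$. Thus $\cP\cong\kappa^{-1}\cC^{\rm hol}[\hbar^{-1}]$.

It remains to identify $\cC^{\rm hol}[\hbar^{-1}]$. For each holomorphic chart, (P1), Theorem \ref{thm:dR}(1) and Proposition \ref{prop:local} give a local isomorphism
\[
\DT\otimes K\cong\Phi_S\otimes K\cong\cC^{\rm hol}[\hbar^{-1}].
\]
In particular the right hand side is perverse. By Proposition \ref{prop:gluing}, (P2) and the naturality in Theorem \ref{thm:dR}(1), the isomorphisms for two charts differ by a factor in $K^\times$. Conjugation by an arrow of $\Sy$ carries charts to charts. By Lemma \ref{lem:morita} and (P3), it therefore permutes these isomorphisms up to such factors. Since $\DT$ has no zero stalks, their $K$-multiples form an equivariant local system $\cL_0$ of rank one inside the sheaf of homomorphisms. Evaluation is an equivariant isomorphism $\DT\otimes\cL_0\to\cC^{\rm hol}[\hbar^{-1}]$. Pulling back along $\kappa$ proves (3).
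\end{proof}

\subsection{Cyclic homology}
Let $B_{\rm ell}\subset\B$ be the set of loops of finite order and $B_\infty$ its complement. For each $r$, the set $\{g:g^r=1\}$ is open and closed in $\B$, so $B_{\rm ell}$ is open. Let $\Lambda_{\rm ell}G$ be the restriction of $\Lambda G$ to $B_{\rm ell}$. Let $NG$ be the quotient of its restriction to $B_\infty$ by the powers of $\theta$.

\begin{theorem}\label{thm:cyclic}
For every $G$ and $\E$, the complex $\cP|_{B_\infty}$ is quasi-isomorphic to the pull-back of a complex $\overline\cP$ of $NG$-sheaves, and there is a long exact sequence
\[
\cdots\to\bigoplus_{j\ge0}H_{k-2j}(\Lambda_{\rm ell}G;\cP)\to HC_k(\AK)\to H_k(NG;\overline\cP)\to\cdots .
\]
If $B_{\rm ell}$ is closed, in particular if all loops are tame, then $HC_k(\AK)$ is the direct sum of the two outer terms.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:loops} we may use the cyclic module $\Gamma_c(B^{(\bullet)},\F_\bullet)[\hbar^{-1}]$. The sections over $B_{\rm ell}$ form a cyclic submodule, and the quotient consists of the sections over $B_\infty$. The extension splits if $B_{\rm ell}$ is closed. This is so in the tame case, since $\B$ is then locally connected. We compute the two pieces.

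Over $B_{\rm ell}$, the automorphism $\theta$ has locally constant finite order, and it is homotopic to the identity on the paracyclic sheaf $\cC$ \cite{GJ}. So the coinvariants $\cC_\theta$ form a cyclic sheaf quasi-isomorphic to $\cC$. Its terms are direct summands of induced sheaves. Hence the cyclic homology of this piece is the homology of $\Lambda_{\rm ell}G$ with coefficients in the $(b,B)$-complex of $\cC_\theta[\hbar^{-1}]$.

A loop of finite order is clean, because a finite group action is locally linear. Its Milnor fibre is homotopy equivalent to a sphere of dimension $2n-d-1$, where $d=\dim_g\B$. By Theorem \ref{thm:main}(2), the homology of $\cC_\theta[\hbar^{-1}]$ is concentrated in degree $d$. The truncation $\tau_{\ge d}$ is stable under $B$. It maps quasi-isomorphically, as a mixed complex, both to $\cC_\theta[\hbar^{-1}]$ and to $\cH_d(\cP)[d]$ with $B=0$. This gives the first term of the sequence.

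Over $B_\infty$, the automorphism $\theta$ permutes the summands of each stalk freely. So $1-\lambda$ is injective, and
\[
0\to(\cC,b')\xrightarrow{1-\lambda}(\cC,b)\to\cC/(1-\lambda)\to0
\]
is exact. The first complex is contractible. Hence $\overline\cP=\cC[\hbar^{-1}]/(1-\lambda)$ is quasi-isomorphic to $\cP$, and $\theta$ acts trivially on it. The sheaf $\cC_k/(1-\lambda)$ is a direct summand of $\cC_k/(1-\theta)$, which is the $NG$-sheaf induced from $\F_k$. Therefore $H_\bullet(NG;\overline\cP)$ is computed by the complex of sections over $B_\infty$ modulo $1-\lambda$, as required.
\end{proof}

\begin{remark}
On loops of infinite order this differs from the formula for cyclic homology stated in \cite{PPT}. The need for $NG$ is already visible for the group $\Z$ acting on a point, and it agrees with the undeformed case \cite{BN,Cr}.
\end{remark}

\subsection{Examples}
\begin{example}[Clean loops]
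If all loops are clean, then on a component of $\B$ of dimension $d$ the complex $\cP$ is a local system of rank one in degree $d$. In the situations of \cite{NPPT,PPT} the twisted trace density of \cite{PPT} trivializes this local system. For proper $G$ we recover \eqref{eq:old}.
\end{example}

\begin{example}[Discrete groups]
Let a countable group act on a symplectic manifold $M$ and on a sheaf of star product algebras. With $Z_\gamma$ the centralizer of $\gamma$, we get
\[
HH_\bullet(\AK)\cong\bigoplus_{\langle\gamma\rangle}H_\bullet\big(Z_\gamma;R\Gamma_c(M^\gamma,\cP)\big),
\]
where the sum is over conjugacy classes. If $M$ is compact and the action is analytic, then $R\Gamma_c(M^\gamma,\cP)$ has finite-dimensional homology. Its Euler characteristic is the integral over $M^\gamma$ of $x\mapsto1-\chi(F_x)$ with respect to the Euler characteristic.
\end{example}

\begin{example}[Isolated fixed points]
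At a loop of finite multiplicity $\mu$, the stalk of $\cP$ is $K^\mu$ in degree zero. An isolated real fixed point can also contribute in other degrees. For $n=1$ and $S=((y^1)^2+(y^2)^2)^2$ we have $\mu=\infty$, and the Milnor fibre is the disjoint union of two copies of $\C^\times$. The stalk has dimension $2$ in degree $0$ and dimension $1$ in degree $1$.
\end{example}

\begin{example}[The standard map]\label{ex:standard}
Let $f$ be a smooth function on $\R/\Z$ with $|f'|<1$. On the torus $\R^2/\Z^2$ consider
\[
\gamma(q,p)=\big(q+p+f'(q),\,p+f'(q)\big).
\]
This is the composite of a linear shear and the map $(q,p)\mapsto(q,p+f'(q))$. The shear preserves the Moyal product. The second map is quantized by the exponential of the derivation
\[
\hbar^{-1}\ad f=\hbar^{-1}\big(f(q+\tfrac\hbar2\partial_p)-f(q-\tfrac\hbar2\partial_p)\big)=f'(q)\partial_p+O(\hbar^2),
\]
whose terms commute. So $\Z$ acts on the Moyal algebra of the torus. The fixed points of $\gamma$ are the points $(q,0)$ with $f'(q)=0$, and $J=(p,f'(q))$. Suppose the zeros of $f'$ have finite orders $m_i$. Then the sector of the generator contributes a space of dimension $\sum m_i$ to each of $HH_0$, $HH_1$ and $HC_0$. Constant coefficients would count every fixed point only once.
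\end{example}

\section{Traces on the deformed groupoid algebra}\label{sec:traces}
\subsection{Classification}
The sections of $\E$ supported in a compact set $L$ form a Fr\'echet space $\Gamma_L$, with the product topology on the coefficients of $\hbar$. An $R$-linear functional with values in $K$ is \emph{continuous} if it maps each $\Gamma_L$ continuously into some $\hbar^{-m}R$. Locally it is then a Laurent series of distributions.

Let $\mathcal{T}r$ be the sheaf on $G$ of continuous functionals with $\tr(a\star m)=\tr(m\star a)$ for $a\in\A$ and compactly supported $m\in\E$. It is supported on $\B$, as one sees by taking $a=1$ near $t(g)$ and $a=0$ near $s(g)$. Conjugation by invertible local sections of $\E$ makes it a $\Lambda G$-sheaf.

\begin{theorem}\label{thm:traces}
\begin{enumerate}
\item For every $G$, the continuous traces on $\AK$ are the invariant sections of $\mathcal{T}r$. Near a loop, $\mathcal{T}r$ is the sheaf of Laurent series $\tau$ of distributions which satisfy $\hbar\,d\tau=\tau\,dS$.
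\item If all loops are tame, the space of continuous traces is the full $K$-linear dual of $H_0(\Lambda G;\cP)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A trace is clearly an invariant section. Conversely, let $\tr$ be an invariant section. By a partition of unity it suffices to consider $m=u\star a$, with $u$ invertible on a bisection and $a\in\A$. Then
\[
\tr(u\star a\star m')=\tr(a\star m'\star u)=\tr(m'\star u\star a).
\]
In a chart, the condition defining $\mathcal{T}r$ holds for all $a$ as soon as it holds for the $Z_i$, because the algebra they generate is dense. By \eqref{eq:T} it becomes the stated equation.

(2) A continuous trace vanishes on $bC_1$, by the density of the algebraic tensor product. Conversely, let $\tr$ be any linear functional on $HH_0(\AK)$. The complex $\cP$ is locally constructible and $G$ is second countable, so the terms of the bar spectral sequence have countable dimension. Choose $e_1,e_2,\ldots\in A^\hbar$ whose classes span $HH_0(\AK)$, and a compact exhaustion $L_m$ of $G^2$. For a compact $L\subset G$, consider the Fr\'echet spaces
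\[
E_m=\Big\{(a,r,c)\in\Gamma_L\times R^m\times C_1:\ \supp c\subset L_m,\ \hbar^ma=\sum_{i\le m}r_ie_i+bc\Big\}.
\]
Their projections cover $\Gamma_L$. By Baire's theorem and the open mapping theorem, one of these projections is surjective and open. On that $E_m$ we have $\tr(a)=\hbar^{-m}\sum r_i\tr(e_i)$. Hence $\tr$ is continuous on $\Gamma_L$.
\end{proof}
In particular, the traces supported on the conjugacy class of a loop of finite multiplicity $\mu$, when this class is closed and discrete, are the invariants of its centralizer in a representation of dimension $\mu$.

\subsection{On the tameness hypothesis}
Without tameness, both Theorem \ref{thm:main}(2) and Theorem \ref{thm:traces}(2) fail.

\begin{proposition}\label{prop:flat}
In Example \ref{ex:standard} let $f(q)=\varepsilon\exp(-1/\sin^2\pi q)$ with small $\varepsilon>0$. Then $\gamma$ has two fixed points. The fixed point $g=(0,0)$ contributes to $HH_0(\AK)$ a direct summand of uncountable dimension over $K$, but it supports no nonzero continuous trace.
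\end{proposition}
\begin{proof}
The critical points of $f$ are $0$ and $\frac12$. The generator of $\Z$ acts on the stalks of $\cP$ in its own sector by $\theta$, hence trivially on homology. So the summand belonging to $g$ is $\cH_0(\cP)_g=H[\hbar^{-1}]$, where $H=H_0(\cK(S)_g)$.

The reduction of $\cK(S)_g$ modulo $\hbar$ is the Koszul complex of $(p,f'(q))$ on smooth germs. This is a regular sequence, because the zero of $f'$ is isolated. Hence $\hbar$ is injective on $H$, and $H/\hbar H=C_0^\infty(\R)/(f')$, where $C_0^\infty(\R)$ denotes the germs at $0$. Since $f'$ is flat at $0$, this quotient surjects onto $\C[[q]]$ by Borel's theorem, so it has uncountable dimension. Lifts to $H$ of linearly independent elements are linearly independent over $R$, as one sees by dividing a relation by the largest possible power of $\hbar$. This proves the first claim.

The Taylor series of $\gamma$ at $g$ is a linear shear. So, up to a flat function, $S$ is a quadratic form of rank one. After a linear change of coordinates, $\partial_2S$ is flat at $g$. A flat function kills all distributions supported at $g$. The equation of Theorem \ref{thm:traces}(1) thus gives $\partial_2\tau=0$, and a distribution supported at a point with this property is zero.
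\end{proof}

In this example the sector of the generator is the quotient of two points by $\Z$, and its homology with any constructible coefficients is finite-dimensional. Hence no formula of the type \eqref{eq:new} holds for all smooth symplectic \'etale groupoids, while the description in Theorem \ref{thm:main}(1) always does.

\end{document}
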